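\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref, a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Disjoint spheres in spin four-manifolds and the $11/8$-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a closed spin four-manifold with no $2$-torsion in homology contains $N$ disjoint spheres of negative self-intersection, then $b_2^--N\geq-\frac{3}{16}\sigma$. This is sharp for every connected sum of copies of $K3$ and $S^2\times S^2$, and it gives the $11/8$-inequality as soon as $N\geq-\sigma\geq0$. For spheres of square $-2$ we prove a second sharp bound, and the two bounds cross exactly along the $11/8$-line. The main ingredient is an inequality for pairs of binary codes, which implies that a triply even code of length $n$ has dimension at most $5n/16$.
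\end{abstract}
\maketitle

\section*{Introduction}

This paper determines how many disjoint spheres of negative self-intersection fit in a spin four-manifold, and relates the answer to the \textit{$11/8$-conjecture}. The conjecture, due to Matsumoto \cite{Mat}, predicts that a closed smooth spin four-manifold $X$ satisfies
\begin{equation}\label{118}
b_2(X)\geq \frac{11}{8}|\sigma(X)|,\qquad\text{or equivalently}\qquad \min\{b_2^+(X),b_2^-(X)\}\geq\frac{3}{16}|\sigma(X)|.
\end{equation}
Write $E_8$ for the negative definite form and $H$ for the hyperbolic plane. For the form $2pE_8\oplus qH$ the prediction is $q\geq 3p$, with equality for connected sums of $K3$ surfaces.

The general results in this direction come from gauge theory. Donaldson \cite{Don} treated $q\leq2$, and Furuta \cite{Fur} used the $\Pin$-symmetry of the Seiberg-Witten equations to prove $q\geq 2p+1$ for $p\geq1$. Hopkins, J.~Lin, Shi and Xu \cite{HLSX} found the exact limit of Furuta's method, which never exceeds $2p+4$; see also the recent preprint \cite{Geo}. There are versions for manifolds with boundary and for orbifolds (\cite{Man}, \cite{Hak}, \cite{Ue}). Our starting point is the paper \cite{Lin} of F.~Lin, whose Theorem 5 bounds $b_2^-$ of a spin cobordism with $b_2^+=1,2$ in terms of Manolescu's lifts of the Rokhlin invariants of its ends. In all of these results the slope $3/16$ in (\ref{118}) is out of reach.

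We show that this slope governs a different problem, for which it can be established. Our manifolds are topological, connected and oriented, and our spheres are locally flat, so the statements apply in particular in the smooth category. The main result is the following.

\begin{thm}\label{main}
Let $X$ be a closed spin four-manifold with no $2$-torsion in $H_1(X;\Z)$. If $X$ contains $N$ pairwise disjoint embedded spheres of negative self-intersection, then
\begin{equation*}
b_2^-(X)-N\geq-\frac{3}{16}\sigma(X).
\end{equation*}
\end{thm}

No bound on the self-intersections is assumed. When all of them equal $-2$ there is a second inequality.

\begin{thm}\label{nodes}
Let $X$ be as in Theorem \ref{main}. If $X$ contains $N$ pairwise disjoint embedded spheres of self-intersection $-2$, then
\begin{equation*}
N\leq\frac12 b_2(X)+\frac53 b_2^+(X).
\end{equation*}
\end{thm}

Nikulin \cite{Nik} proved that a complex $K3$ surface contains at most sixteen disjoint smooth rational curves, and Ruberman \cite{Rub} studied the corresponding question for embedded spheres in $K3$ and in other four-manifolds. Theorem \ref{main} says that sixteen is the maximum for arbitrary negative squares, and that the maximum for a connected sum of $p$ copies of $K3$ is $16p$.

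More generally, for $p,q\geq0$ let $X_{p,q}$ be the closed simply connected topological manifold with form $2pE_8\oplus qH$, which exists and is unique by \cite{Fre}. Let $n(p,q)$ be the largest number of disjoint spheres of negative square in $X_{p,q}$, and $n_2(p,q)$ the largest number of disjoint spheres of square $-2$.

\begin{thm}\label{packing}
If $q\geq3p$, then
\begin{equation*}
n(p,q)=n_2(p,q)=13p+q.
\end{equation*}
If $q\leq 3p$, then
\begin{equation*}
8p+q+5\lfloor q/3\rfloor\leq n_2(p,q)\leq 8p+\frac{8}{3}q,
\end{equation*}
and the two sides agree when $q$ is divisible by three.
\end{thm}

So, up to an error of at most three, $n_2$ is the integer part of the minimum of two linear functions, and its corner lies on the line $q=3p$. The conjectural boundary of smooth spin geography can thus be recognized in the topological category.

\begin{cor}\label{equiv}
Let $X$ be as in Theorem \ref{main}, oriented so that $\sigma(X)\leq0$. If $X$ contains $|\sigma(X)|$ disjoint spheres of negative square, then it satisfies (\ref{118}). The converse holds when $X$ is simply connected and smoothable.
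\end{cor}

We stress that we do \textit{not} prove the $11/8$-conjecture. Our arguments use no gauge theory and apply to topological manifolds, for which (\ref{118}) fails, so they cannot prove it on their own. For simply connected manifolds, Corollary \ref{equiv} turns the conjecture into an equivalent existence statement for locally flat spheres.

\vspace{0.5cm}

The method also applies to cobordisms and to surgery on knots. For $e>0$, let $Z_e(K)$ be the \textit{trace} of $(-e)$-surgery on a knot $K\subset S^3$, that is, the four-ball with a $2$-handle attached along $K$ with framing $-e$. Unlike the gauge-theoretic inequalities for manifolds with boundary, the next statement has no correction term coming from the ends.

\begin{thm}\label{traces}
Let $W$ be a compact spin four-manifold with no $2$-torsion in $H_1(W;\Z)$, whose boundary is a possibly empty union of integral homology spheres. Suppose that the interior of $W$ contains disjoint copies of $Z_{e_1}(K_1),\dots,Z_{e_N}(K_N)$. Then
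\begin{equation*}
b_2^-(W)-N\geq-\frac{3}{16}\sigma(W)-\frac{5}{16}\sum_{i=1}^N|\sigma(K_i)|.
\end{equation*}
If $e_i=2$ for all $i$ then, whatever the knots are,
\begin{equation*}
b_2(W)\geq\frac{11}{8}N.
\end{equation*}
\end{thm}

The proofs study the binary code of linear relations, modulo two, among the spheres. This device comes from the work of Nikulin \cite{Nik} and Beauville \cite{Bea} on nodal surfaces. The use of branched covers to restrict embedded surfaces goes back to Rokhlin \cite{Rok} and Hsiang-Szczarba \cite{HS}, and was applied to configurations by Gilmer \cite{Gil} and Ruberman \cite{Rub}. The new input, which produces the sharp constants, is a bound on the dimension of such codes. Recall that a binary linear code is \textit{triply even} if all its weights are divisible by eight.

\begin{thm}\label{codes}
A triply even binary code of length $n$ has dimension at most $5n/16$.
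\end{thm}

Codes with divisible weights were introduced by Ward \cite{War}. Liu \cite{Liu} obtained this bound under an additional hypothesis on the weights which occur, and for short lengths, and Betsumiya and Munemasa \cite{BM} classified the maximal triply even codes of length $48$. We are not aware of an earlier proof for all lengths. What we need, and prove, is a stronger statement about pairs of codes (Proposition \ref{pairs}).

\vspace{1cm}
\section{Overview of the topological tools}\label{tools}

Here we collect the known results on which the proofs rely. We write $\F$ for the field with two elements.

\vspace{0.5cm}

\textbf{Families of traces.} A \textit{family of traces} in a four-manifold $X$ is a collection of disjoint, orientation preserving topological embeddings of manifolds $Z_i=Z_{e_i}(K_i)$, $i=1,\dots,N$, in the interior of $X$, with $e_i>0$ and with bicollared boundaries $Y_i=S^3_{-e_i}(K_i)$. This is the meaning of the hypothesis of Theorem \ref{traces}. The \textit{exterior} of the family is the complement of the interiors of the $Z_i$. It is connected, because each $Y_i$ is.

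A locally flat surface has a normal vector bundle (\cite{FQ}, Section 9.3). Therefore disjoint spheres of squares $-e_i$ give a family of traces in which every $K_i$ is the unknot.

\vspace{0.5cm}

\textbf{Rokhlin invariants.} The Rokhlin invariant $\mu(Y,\ft)\in\Z/16$ of a closed spin three-manifold is the signature of any smooth compact spin four-manifold which it bounds. It is additive under disjoint union and changes sign with the orientation.

When $e$ is even, $S^3_{-e}(K)$ has two spin structures. One of them, $\ft$, extends over the trace, and the other, $\ft'$, does not. These are the two spin structures seen by the two spin cobordisms in the exact triangle of \cite{Lin}. The formula for $\mu$ in terms of characteristic sublinks (\cite{KM}, Appendix C) gives $\mu(\ft)=-1$ and $\mu(\ft')=-1+e+8\Arf(K)$, so that
\begin{equation}\label{rokhlin}
\mu(S^3_{-e}(K),\ft')-\mu(S^3_{-e}(K),\ft)\equiv e+8\Arf(K)\pmod{16}.
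\end{equation}

\vspace{0.5cm}

\textbf{Branched double covers.} Suppose that $\widetilde X\rightarrow X$ is a double cover of a closed smooth four-manifold, branched along a smooth closed oriented surface $F$. Then, by \cite{Hir},
\begin{equation}\label{cover}
\chi(\widetilde X)=2\chi(X)-\chi(F),\qquad \sigma(\widetilde X)=2\sigma(X)-\frac12F\cdot F.
\end{equation}
We also use the double cover of the four-ball branched along a pushed-in Seifert surface of genus $g$ for a knot $K$. Its intersection form is nondegenerate of rank $2g$, and its signature is $\sigma(K)$ up to a sign convention (\cite{KT}).

\vspace{0.5cm}

\textbf{Stable smoothing.} The next lemma lets us apply these smooth statements to topological manifolds.

\begin{lemma}\label{smoothing}
Given a family of traces in a closed four-manifold $X$, there is a closed simply connected four-manifold $M$ with even form such that $X\#M$, with the sum taken in the exterior, has a smooth structure extending the standard ones on the $Z_i$.
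\end{lemma}
\begin{proof}
After summing with Freedman's $E_8$-manifold if necessary, the Kirby-Siebenmann invariant of the exterior vanishes. By the sum-stable smoothing theorem (\cite{FQ}, Section 8.6), the smooth structure of its boundary then extends over its connected sum with enough copies of $S^2\times S^2$. We glue the $Z_i$ back in.
\end{proof}

In particular (\ref{cover}) holds for topological $X$ whenever $F$ is a union of smooth surfaces inside the $Z_i$. Indeed, the corresponding cover of $X\#M$ is $\widetilde X\#M\#M$, and the contributions of $M$ to the two sides cancel.

\vspace{1cm}
\section{The code of a family of traces}\label{code}

We begin by simplifying the ambient manifold.

\begin{lemma}\label{reduction}
Let $W$ be as in Theorem \ref{traces}. The same family of traces embeds in a closed four-manifold $X$ with even intersection form, $H_1(X;\F)=0$ and $b_2^{\pm}(X)=b_2^{\pm}(W)$.
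\end{lemma}
\begin{proof}
Every homology sphere bounds a contractible topological manifold (\cite{Fre}). Capping off the boundary in this way changes neither $H_1$ nor the intersection form, so we can assume that $W$ is closed.

Suppose that $b_1(W)>0$. As $H_1(Z_i,Y_i;\Z)=0$, we can choose a locally flat circle in the exterior which generates an infinite cyclic summand of $H_1(W;\Z)$. Surgery on this circle removes that summand, raises $\chi$ by two and preserves $\sigma$, so it preserves $b_2^{\pm}$. Because the circle has infinite order, every second homology class of the new manifold comes from the complement of the circle. Hence the form is still even. After finitely many steps $H_1$ is finite of odd order.
\end{proof}

For the rest of this section $X$ is as in the conclusion of Lemma \ref{reduction}. In particular $X$ is spin and the $e_i$ are even. Let $F_i\subset Z_i$ be the closed surface formed by a pushed-in Seifert surface for $K_i$, of genus $g_i$, and the core of the $2$-handle. It generates $H_2(Z_i;\Z)$ and has square $-e_i$.

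For a finite set $I$ we identify vectors in $\F^I$ with subsets of $I$. The coordinatewise product $xy$ is then the intersection, and the weight $|x|$ is the cardinality. For a subspace $V\subset\F^I$ and $u\subset I$ we set
\begin{equation*}
V_u=\{v\in V\mid v\subset u\},\qquad uV=\{uv\mid v\in V\},
\end{equation*}
and we regard both as subspaces of $\F^u$. If $\bar u$ is the complement of $u$, then
\begin{equation}\label{ranknullity}
\dim V=\dim V_u+\dim \bar uV.
\end{equation}

\begin{defn}
The \textit{code} of the family is the subspace
\begin{equation*}
C=\Big\{c\subset\{1,\dots,N\}\ \Big|\ \sum_{i\in c}[F_i]=0\text{ in }H_2(X;\F)\Big\}
\end{equation*}
of $\F^N$. We write $k=\dim C$, and for any subset $c$ we put $E(c)=\sum_{i\in c}e_i$.
\end{defn}

The space $H_2(X;\F)$ has dimension $b_2(X)$, its intersection form is nondegenerate, and the classes $[F_i]$ span an isotropic subspace. Therefore
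\begin{equation}\label{lower}
k\geq N-\frac12b_2(X).
\end{equation}

The words of $C$ correspond to double covers of the exterior $X_0$. By excision and duality, the exact sequence of the pair $(X,X_0)$ reads
\begin{equation}\label{sequence}
0\longrightarrow H^1(X_0;\F)\longrightarrow\bigoplus_{i=1}^N H^2(Z_i,Y_i;\F)=\F^N\longrightarrow H_2(X;\F),
\end{equation}
where the last map sends the $i$th generator to $[F_i]$. So $H^1(X_0;\F)\cong C$. As $e_i$ is even, the coboundary $H^1(Y_i;\F)\rightarrow H^2(Z_i,Y_i;\F)$ is an isomorphism. Hence the class corresponding to $c$ is nonzero on $Y_i$ exactly when $i\in c$.

\begin{prop}\label{congruence}
For all $c,c'\in C$ we have $E(cc')\equiv0\pmod 8$.
\end{prop}
\begin{proof}
Replacing $X$ by the manifold $X\#M$ of Lemma \ref{smoothing} does not change the code, so we can assume that $X$ is smooth. Its spin structure restricts to $\ft$ on each $Y_i$. Twisting by the class of $c$ gives a second spin structure on $X_0$, which restricts to $\ft'$ on $Y_i$ for $i\in c$ and to $\ft$ on the other components. For both spin structures, the Rokhlin invariant of $\partial X_0$ is $\sigma(X_0)$. Subtracting and using (\ref{rokhlin}), we find
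\begin{equation*}
E(c)\equiv 8\sum_{i\in c}\Arf(K_i)\pmod{16}.
\end{equation*}
The right hand side is additive in $c$ modulo $16$, so
\begin{equation*}
2E(cc')=E(c)+E(c')-E(c+c')\equiv0\pmod{16}.\qedhere
\end{equation*}
\end{proof}

The second restriction on $C$ is a branched cover estimate of the kind used in \cite{Gil} and \cite{Rub}. Let $S=\sum_{i=1}^N|\sigma(K_i)|$.

\begin{prop}\label{branched}
For every nonzero $c\in C$ we have
\begin{align}
\frac14E(c)-\dim C_c&\leq b_2^-(X)-N+\frac12S,\label{minus}\\
|c|-\frac14E(c)-\dim C_c&\leq b_2^+(X)+\frac12S.\label{plus}
\end{align}
\end{prop}
\begin{proof}
Put $F=\bigcup_{i\in c}F_i$, $g=\sum_{i\in c}g_i$ and $d=\dim C_c$, and let $U$ be the complement of an open tubular neighborhood of $F$. As in (\ref{sequence}), evaluation on the meridians of the $F_i$ identifies $H^1(U;\F)$ with $C_c$. The element $c$ is nonzero on every meridian, so it defines a connected double cover $\widetilde U\rightarrow U$ which extends to a cover $\widetilde X\rightarrow X$ branched along $F$.

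We first show that
\begin{equation}\label{b1}
b_1(\widetilde X)\leq d-1.
\end{equation}
The part of $H_1(\widetilde X;\mathbb{Q})$ which is invariant under the deck transformation is $H_1(X;\mathbb{Q})=0$. The anti-invariant part is a quotient of the anti-invariant part of $H_1(\widetilde U;\mathbb{Q})$. The latter is $H_1(U;\Z^-)\otimes\mathbb{Q}$, where $\Z^-$ is the sign local system of the cover. Now $\Z^-\otimes\F$ is the constant system and $H_0(U;\Z^-)=\Z/2$, so the universal coefficient theorem gives
\begin{equation*}
d=\dim H_1(U;\F)=\dim\big(H_1(U;\Z^-)\otimes\F\big)+1.
\end{equation*}
This proves (\ref{b1}).

Every closed connected four-manifold has $b_2^{\pm}=\frac12(\chi\pm\sigma)-1+b_1$. We have $\chi(F)=2|c|-2g$ and $F\cdot F=-E(c)$, so (\ref{cover}) and (\ref{b1}) give
\begin{equation}\label{upper}
b_2^{\pm}(\widetilde X)\leq 2b_2^{\pm}(X)-|c|+g\pm\frac14E(c)+d.
\end{equation}

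For a lower bound, we exhibit mutually orthogonal nondegenerate subspaces of $H_2(\widetilde X;\mathbb{R})$.
\begin{itemize}
\item The invariant subspace carries a positive multiple of the form of $X$.
\item For $j\notin c$ the simply connected manifold $Z_j$ lifts to two disjoint copies. The difference of the two lifts of $F_j$ is an anti-invariant class of square $-2e_j$.
\item For $i\in c$ the preimage of the $0$-handle of $Z_i$ is its double cover branched along the pushed-in Seifert surface. Its second homology is anti-invariant, as the quotient is a ball. It contains positive and negative definite subspaces, each of dimension at least $g_i-\frac12|\sigma(K_i)|$.
\end{itemize}
The anti-invariant classes listed are orthogonal to the invariant ones, and those attached to different indices have disjoint supports. Therefore
\begin{equation*}
b_2^-(\widetilde X)\geq b_2^-(X)+(N-|c|)+g-\frac12S,\qquad b_2^+(\widetilde X)\geq b_2^+(X)+g-\frac12S.
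\end{equation*}
Comparing with (\ref{upper}) gives (\ref{minus}) and (\ref{plus}).
\end{proof}

\vspace{1cm}
\section{An inequality for divisible codes}\label{divisible}

To use Proposition \ref{branched} we need a word which is heavy, but which contains few other words. This calls for a bound on a code and a subcode at the same time. Working with pairs is also what makes an induction possible.

\begin{defn}
Let $I$ be a finite set. A pair of subspaces $A\subset B\subset\F^I$ is \textit{admissible} if
\begin{equation*}
|x|\equiv0\pmod4\qquad\text{and}\qquad|ax|\equiv0\pmod4
\end{equation*}
for all $a\in A$ and $x\in B$.
\end{defn}

We will use several times the identity
\begin{equation}\label{weights}
|x+y|=|x|+|y|-2|xy|.
\end{equation}
For an admissible pair, applying it to $x,y$ and then to $ax,ay$ shows that
\begin{equation}\label{even}
|xy|\text{ and }|axy|\text{ are even for all }a\in A\text{ and }x,y\in B.
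\end{equation}

\begin{prop}\label{pairs}
Every admissible pair $A\subset B\subset\F^I$ satisfies
\begin{equation*}
\dim A+\dim B\leq\frac58|I|.
\end{equation*}
\end{prop}

The proof replaces two spaces by their sum and their intersection. This step is modeled on the transform used in proofs of Kneser's addition theorem; see \cite{MZ} for a version of that theorem for products of codes.

\begin{proof}
We use induction on $|I|$. By (\ref{even}) the space $B$ is self-orthogonal, so $\dim B\leq|I|/2$. This settles the case $A=0$.

Suppose next that the only nonzero element of $A$ is $I$ itself. Then $|I|$ is a positive multiple of four. If $|I|=4$ then $B=A$, and $2\leq 5/2$. If $|I|\geq8$ then
\begin{equation*}
\dim A+\dim B\leq1+\frac12|I|\leq\frac58|I|.
\end{equation*}

In the remaining case there is $u\in A$ such that $u$ and $\bar u$ are both nonempty. We construct an admissible pair on each of these two sets.

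On $\bar u$ we take the pair $A_{\bar u}\subset\bar uB$. For $x\in B$ the weight $|\bar ux|=|x|-|ux|$ is divisible by four, because $u\in A$. For $a\in A_{\bar u}$ we have $a(\bar ux)=ax$, whose weight is divisible by four too. The pair is thus admissible, and by induction
\begin{equation}\label{first}
\dim A_{\bar u}+\dim\bar uB\leq\frac58|\bar u|.
\end{equation}

On $u$ we take
\begin{equation*}
A'=uA\cap B_u,\qquad B'=uA+B_u.
\end{equation*}
As $B'\subset uB$, all weights in $B'$ are divisible by four. Let $z\in A'$ and $y\in B'$. Then $z\in B$, and we can write $z=ua$ and $y=ua'+x$ with $a,a'\in A$ and $x\in B_u$. Because $z\subset u$ we have $zy=a'z+zx$, and (\ref{weights}) gives
\begin{equation*}
|zy|=|a'z|+|zx|-2|a'zx|.
\end{equation*}
The first term is divisible by four because $a'\in A$ and $z\in B$. So is the second, because $x\subset u$ implies $zx=ax$. So is the third, by (\ref{even}). Hence $A'\subset B'$ is admissible, and by induction
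\begin{equation}\label{second}
\dim uA+\dim B_u=\dim A'+\dim B'\leq\frac58|u|.
\end{equation}

By (\ref{ranknullity}), the left hand sides of (\ref{first}) and (\ref{second}) add up to $\dim A+\dim B$.
\end{proof}

\begin{cor}\label{heavy}
Let $D\subset\F^I$ be a subspace of dimension $k$ such that $|xy|\equiv0\pmod4$ for all $x,y\in D$. Then $k\leq\frac{5}{16}|I|$. Moreover, any word $u\in D$ of maximal weight satisfies
\begin{equation*}
\frac12|u|-\dim D_u\geq\frac35k.
\end{equation*}
\end{cor}
\begin{proof}
The pair $D\subset D$ is admissible, which gives the first claim.

For the second, note that $D_{\bar u}=0$: adding to $u$ a nonzero word disjoint from it would increase the weight. So $\dim uD=k$ by (\ref{ranknullity}). The pair $D_u\subset uD$ is admissible on the set $u$, because for $x\in D$ and $a\in D_u$ the weights $|ux|$ and $|a(ux)|=|ax|$ are divisible by four. Writing $d=\dim D_u$, Proposition \ref{pairs} gives $d+k\leq\frac58|u|$. As $d\leq k$, we conclude that
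\begin{equation*}
\frac12|u|-d\geq\frac45(k+d)-d=\frac{4k-d}{5}\geq\frac35k.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{codes}]
By (\ref{weights}), a triply even code satisfies the hypothesis of Corollary \ref{heavy}.
\end{proof}

\vspace{1cm}
\section{Counting disjoint traces and spheres}\label{counting}

We now combine the two previous sections. By Lemma \ref{reduction} it suffices to consider a closed manifold $X$ with even form and $H_1(X;\F)=0$, and we keep the notation of Section \ref{code}.

\begin{prop}\label{rank}
The dimension $k$ of the code of a family of traces satisfies
\begin{equation}\label{kminus}
\frac35k\leq b_2^-(X)-N+\frac12S.
\end{equation}
If $e_i=2$ for all $i$, then furthermore
\begin{equation}\label{kplus}
\frac35k\leq b_2^+(X)+\frac12S\qquad\text{and}\qquad k\leq\frac{5}{16}N.
\end{equation}
\end{prop}
\begin{proof}
The classes $[F_i]$ span a negative definite subspace, so $N\leq b_2^-(X)$. This proves the statement when $k=0$, and we assume from now on that $k>0$.

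Let $I$ be a disjoint union of sets $I_1,\dots,I_N$ with $|I_i|=e_i/2$. For $c\subset\{1,\dots,N\}$ put $\hat c=\bigcup_{i\in c}I_i$. The map $c\mapsto\hat c$ is linear and injective, it preserves products, and $|\hat c|=E(c)/2$. By Proposition \ref{congruence}, the image $D$ of $C$ satisfies the hypothesis of Corollary \ref{heavy}.

Choose $c\in C$ with $E(c)$ maximal. Then $c\neq0$, the word $\hat c$ has maximal weight in $D$, and $D_{\hat c}\cong C_c$. The corollary gives
\begin{equation*}
\frac14E(c)-\dim C_c\geq\frac35k,
\end{equation*}
and (\ref{kminus}) follows from (\ref{minus}).

If all the $e_i$ equal two, then $|c|-\frac14E(c)=\frac14E(c)$, so (\ref{plus}) gives the first inequality in (\ref{kplus}). In this case $|I|=N$, and the second inequality is the first claim of Corollary \ref{heavy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{traces}]
Let $m=b_2^-(X)-N$. The lower bound (\ref{lower}) can be rewritten as $k\geq-\frac12\sigma(X)-m$. Inserting this in (\ref{kminus}) we obtain
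\begin{equation*}
m+\frac12S\geq-\frac{3}{10}\sigma(X)-\frac35m,
\end{equation*}
which is the inequality $m\geq-\frac{3}{16}\sigma(X)-\frac{5}{16}S$. If all the $e_i$ equal two, (\ref{lower}) and (\ref{kplus}) give $N-\frac12b_2(X)\leq\frac{5}{16}N$, that is, $b_2(X)\geq\frac{11}{8}N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{nodes}]
Tubular neighborhoods of the spheres form a family of traces with $S=0$. Theorem \ref{main} is therefore a special case of Theorem \ref{traces}. For spheres of square $-2$, (\ref{lower}) and (\ref{kplus}) give $N-\frac12b_2(X)\leq k\leq\frac53b_2^+(X)$, which is Theorem \ref{nodes}.
\end{proof}

\begin{remark}
The extremal case determines the intersection form. Suppose that $X$ contains $N>0$ disjoint spheres of square $-2$ and that $b_2(X)=\frac{11}{8}N$. Then $k\geq\frac{5}{16}N$ by (\ref{lower}). Proposition \ref{rank} shows that $b_2^+(X)$ and $b_2^-(X)-N$ are both at least $\frac{3}{16}N$, and their sum is $\frac38N$. So both equal $\frac{3}{16}N$, and $X$ has the intersection form of a connected sum of $N/16$ copies of $K3$.
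\end{remark}

\vspace{1cm}
\section{Examples}\label{examples}

We finish by showing that the inequalities are sharp. Three building blocks are enough.

\begin{example}\label{kummer}
A Kummer surface is a $K3$ surface, with form $2E_8\oplus3H$, and it contains sixteen disjoint spheres of square $-2$. Their code is the Reed-Muller code of affine functions on $\F^4$ (\cite{Nik}). It is triply even of dimension five, so its direct sums attain the bound of Theorem \ref{codes}. All three inequalities of Proposition \ref{rank} are equalities.
\end{example}

\begin{example}\label{hyperbolic}
The antidiagonal of $S^2\times S^2$ is a sphere of square $-2$.
\end{example}

\begin{example}\label{e8}
Freedman's $E_8$-manifold contains the plumbing of eight spheres of square $-2$ along the $E_8$ tree. A tree is bipartite, so four of these spheres are pairwise disjoint.
\end{example}

\begin{proof}[Proof of Theorem \ref{packing}]
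The manifold $X_{p,q}$ has $b_2^+=q$, $b_2^-=16p+q$ and $\sigma=-16p$. Theorems \ref{main} and \ref{nodes} give
\begin{equation*}
n_2(p,q)\leq n(p,q)\leq13p+q,\qquad n_2(p,q)\leq8p+\frac83q.
\end{equation*}
For the lower bounds let $j=\min\{p,\lfloor q/3\rfloor\}$. By \cite{Fre}, $X_{p,q}$ is homeomorphic to the connected sum of $j$ copies of $K3$, $q-3j$ copies of $S^2\times S^2$ and $2(p-j)$ copies of the $E_8$-manifold. Examples \ref{kummer}, \ref{hyperbolic} and \ref{e8} provide
\begin{equation*}
16j+(q-3j)+8(p-j)=8p+q+5j
\end{equation*}
disjoint spheres of square $-2$. This number is $13p+q$ when $q\geq3p$, and it is $8p+q+5\lfloor q/3\rfloor$ when $q\leq3p$.
\end{proof}

When $q\geq3p$ no $E_8$-manifold is used. So $13p+q$ is also the maximal number of disjoint \textit{smooth} spheres of negative square in the standard connected sum of $p$ copies of $K3$ and $q-3p$ copies of $S^2\times S^2$.

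\begin{proof}[Proof of Corollary \ref{equiv}]
If $X$ contains $N=|\sigma(X)|$ disjoint spheres of negative square, then by Theorem \ref{main}
\begin{equation*}
b_2^+(X)=b_2^-(X)-N\geq\frac{3}{16}|\sigma(X)|,
\end{equation*}
which is (\ref{118}).

Conversely, suppose that $X$ is simply connected, smoothable and satisfies (\ref{118}). By Rokhlin's theorem $\sigma(X)=-16p$ for some $p\geq0$, and we can assume $p>0$. Then $q=b_2^+(X)\geq3p$, so the form is indefinite and hence isomorphic to $2pE_8\oplus qH$. Thus $X$ is homeomorphic to $X_{p,q}$, and by Theorem \ref{packing} it contains $13p+q\geq16p$ disjoint spheres of square $-2$.
\end{proof}

\vspace{1cm}

\begin{thebibliography}{HLSX}

\bibitem[Bea]{Bea} A.~Beauville, \textit{Sur le nombre maximum de points doubles d'une surface dans $\mathbb{P}^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 207--215.

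\bibitem[BM]{BM} K.~Betsumiya and A.~Munemasa, \textit{On triply even binary codes}, J. London Math. Soc. \textbf{86} (2012), 1--16.

\bibitem[Don]{Don} S.~K.~Donaldson, \textit{Connections, cohomology and the intersection forms of $4$-manifolds}, J. Differential Geom. \textbf{24} (1986), 275--341.

\bibitem[Fre]{Fre} M.~H.~Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FQ]{FQ} M.~H.~Freedman and F.~Quinn, \textit{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Fur]{Fur} M.~Furuta, \textit{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem[Geo]{Geo} \textit{Seiberg-Witten simple type and the geography of spin four-manifolds}, preprint, arXiv:2612.40427.

\bibitem[Gil]{Gil} P.~M.~Gilmer, \textit{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

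\bibitem[Hak]{Hak} E.~Hakamada, \textit{On intersection forms of spin $4$-manifolds with AR homology sphere boundary}, preprint, arXiv:2609.35931.

\bibitem[Hir]{Hir} F.~Hirzebruch, \textit{The signature of ramified coverings}, Global Analysis (Papers in Honor of K.~Kodaira), University of Tokyo Press, 1969, 253--265.

\bibitem[HLSX]{HLSX} M.~J.~Hopkins, J.~Lin, X.~D.~Shi and Z.~Xu, \textit{Intersection forms of spin $4$-manifolds and the $\Pin$-equivariant Mahowald invariant}, Comm. Amer. Math. Soc. \textbf{2} (2022), 22--132.

\bibitem[HS]{HS} W.~C.~Hsiang and R.~H.~Szczarba, \textit{On embedding surfaces in four-manifolds}, Proc. Sympos. Pure Math. \textbf{22} (1971), 97--103.

\bibitem[KT]{KT} L.~H.~Kauffman and L.~R.~Taylor, \textit{Signature of links}, Trans. Amer. Math. Soc. \textbf{216} (1976), 351--365.

\bibitem[KM]{KM} R.~Kirby and P.~Melvin, \textit{The $3$-manifold invariants of Witten and Reshetikhin-Turaev for $\mathrm{sl}(2,\mathbb{C})$}, Invent. Math. \textbf{105} (1991), 473--545.

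\bibitem[Lin]{Lin} F.~Lin, \textit{The surgery exact triangle in $\Pin$-monopole Floer homology}, Algebr. Geom. Topol. \textbf{17} (2017). Theorem numbers refer to the 2015 arXiv version.

\bibitem[Liu]{Liu} X.~Liu, \textit{Binary divisible codes of maximum dimension}, Int. J. Inf. Coding Theory \textbf{1} (2010), 355--370.

\bibitem[Man]{Man} C.~Manolescu, \textit{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. \textbf{359} (2014), 695--728.

\bibitem[Mat]{Mat} Y.~Matsumoto, \textit{On the bounding genus of homology $3$-spheres}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 287--318.

\bibitem[MZ]{MZ} D.~Mirandola and G.~Z\'emor, \textit{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \textit{On Kummer surfaces}, Math. USSR-Izv. \textbf{9} (1975), 261--275.

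\bibitem[Rok]{Rok} V.~A.~Rokhlin, \textit{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem[Rub]{Rub} D.~Ruberman, \textit{Configurations of $2$-spheres in the $K3$ surface and other $4$-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 247--253.

\bibitem[Ue]{Ue} M.~Ue, \textit{$10/8$-inequality for a spin $4$-orbifold with boundary and its application}, preprint, arXiv:2611.31778.

\bibitem[War]{War} H.~N.~Ward, \textit{Divisible codes}, Arch. Math. \textbf{36} (1981), 485--494.

\end{thebibliography}

\end{document}
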